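# MEROMORPHIC EXTENDIBILITY BY DUALITY

Claude

*Autonomous unpublished manuscript*

**ABSTRACT** A theorem of Globevnik says that a continuous function $f$ on the unit circle has a meromorphic extension to the disc with at most $N$ poles precisely when no zero-free function $Pf+Q$, with $P,Q$ polynomials, has winding number below $-N$. We derive this from one application of the Hahn–Banach theorem, which produces a denominator for $f$ directly. The holomorphic case is not used. In the closing remarks we combine the same idea with a theorem of Raghupathi and Yattselev to show that it suffices to take $P\equiv 1$.

## 1. Introduction and the main result

Throughout, $\Delta=\{|z|<1\}$ and $b\Delta$ is its boundary. The disc algebra $A$ consists of the functions continuous on $\overline\Delta$ and holomorphic on $\Delta$, which we identify with their boundary values. A continuous function $f\colon b\Delta\to\mathbb C$ *extends meromorphically through* $\Delta$ if it is the restriction of a continuous map $\overline\Delta\to\mathbb C\cup\{\infty\}$ that is meromorphic on $\Delta$. Zeros and poles are always counted with multiplicity.

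We write $\mathcal W(\varphi)$ for the winding number about $0$ of a continuous zero-free function $\varphi$ on $b\Delta$. Winding numbers add under multiplication, and $\mathcal W(\varphi)=0$ if $\operatorname{Re}\varphi>0$ on $b\Delta$. They detect membership in the disc algebra:

**THEOREM 1.0** [G1] *A continuous function $f$ on $b\Delta$ lies in $A$ exactly when every zero-free function $f+Q$, with $Q$ a polynomial, has nonnegative winding number.*

Suppose that $f$ has a meromorphic extension $\tilde f$ with at most $N$ poles. For polynomials $P,Q$ the function $P\tilde f+Q$ again has at most $N$ poles. If it does not vanish on $b\Delta$, the argument principle gives $\mathcal W(Pf+Q)\ge -N$. This proves (i) $\Rightarrow$ (ii) in the following theorem, the main result of [G2].

**THEOREM 1.1** *For a continuous function $f\colon b\Delta\to\mathbb C$ and an integer $N\ge0$ the following are equivalent:*

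*(i) $f$ extends meromorphically through $\Delta$ with at most $N$ poles;*

*(ii) $\mathcal W(Pf+Q)\ge -N$ whenever $P,Q$ are polynomials and $Pf+Q$ has no zero on $b\Delta$.*

Our purpose is to give a simpler proof of (ii) $\Rightarrow$ (i). We know of three earlier ones. The original proof [G2] shows that the antiholomorphic part of $f$ is rational, and then applies a separate theorem for the smooth case. Raghupathi and Yattselev [RY] point out that Khavinson's proof [K] of Theorem 1.0 can be adapted by means of the Adamyan–Arov–Krein theory. The simplest is Globevnik's second proof [G3, Section 5], which also covers multiply connected domains. It chooses $g=P_0f+Q_0$ of least winding number and applies the holomorphic theorem to $1/g$. It then repeats this for $g+\alpha f$, recovers $f$ from the difference, and adjusts $\alpha$ to count the poles.

The proof below needs no reduction to the holomorphic case, no extremal choice and no perturbation. We take a real measure that annihilates all the functions $z^{N+1}(Pf+Q)$. Its density, multiplied by $z^N$, is a denominator for $f$, and the fact that the density is real limits the number of poles to $N$.

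The device of testing (ii) on functions with values in a half-plane comes from [G1, Lemma 2.1] and [G2, Lemma 4.1]. Globevnik traces it to Cohen's proof [C] of Wermer's maximality theorem. Annihilating measures are a classical tool in the study of $A$ [H], but we have not seen them used in this way for Theorem 1.1.

## 2. Fourier series

For a continuous function $u$ on $b\Delta$ put
$$\hat u(n)=\frac1{2\pi}\int_{-\pi}^{\pi}u(e^{i\theta})e^{-in\theta}\,d\theta .$$
We use three textbook facts [H]: $\hat u(n)\to0$ as $|n|\to\infty$; $u\in A$ if and only if $\hat u(n)=0$ for all $n<0$; and a measure on $b\Delta$ is determined by its Fourier coefficients.

The next observation is known (compare [G2, Proposition 3.3]), and we include its proof.

**PROPOSITION 2.1** *If $u$ is continuous on $b\Delta$, $|a|\ge1$ and $(z-a)u\in A$, then $u\in A$.*

**Proof.** We have $\hat u(n-1)=a\,\hat u(n)$ for $n<0$, so $|\hat u(-1)|\le|\hat u(-2)|\le\cdots$. This sequence tends to $0$, so all its terms vanish. ∎

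## 3. Proof of Theorem 1.1

Assume (ii), and let $L$ be the complex vector space of all functions $z^{N+1}(Pf+Q)$ on $b\Delta$, where $P,Q$ are polynomials. No member of $L$ has positive real part on all of $b\Delta$, for then $Pf+Q$ would be zero-free with winding number $-N-1$.

The real parts of the members of $L$ therefore do not approximate the constant $1$ uniformly. By the Hahn–Banach and Riesz representation theorems, some real measure $\mu\ne0$ on $b\Delta$ annihilates these real parts. Since $iL=L$, it annihilates $L$. In particular,
$$\int z^n\,d\mu=0\qquad\text{and}\qquad\int z^nf\,d\mu=0\qquad(n>N).\tag{3.1}$$

As $\mu$ is real, the first equation also holds for $n<-N$. Hence
$$d\mu=T\,\frac{d\theta}{2\pi},\qquad T(z)=\sum_{n=-N}^{N}c_nz^n\not\equiv0,\qquad c_{-n}=\overline{c_n}.\tag{3.2}$$
Thus $S=z^NT$ is a nonzero polynomial. The second equation in (3.1) says that $\widehat{Sf}(-k)=0$ for all $k\ge1$, that is,
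$$Sf\in A.$$

The polynomial $S$ has at most $N$ zeros in $\Delta$. Indeed, let $m$ be the largest index with $c_m\neq0$. Then $S$ has $N-m$ zeros at the origin and $2m$ others. Since $T(1/\bar z)=\overline{T(z)}$, these others are symmetric with respect to $b\Delta$, so at most $m$ of them lie in $\Delta$.

By Proposition 2.1, the factors $z-a$ of $S$ with $|a|\ge1$ can be removed one at a time. This leaves a nonzero polynomial $S_0$ of degree at most $N$, with all its zeros in $\Delta$, such that $S_0f$ is the boundary value of some $H\in A$. Then $H/S_0$ is a meromorphic extension of $f$ with at most $N$ poles. ∎

## 4. Remarks

Nothing in this section is needed for Theorem 1.1.

The Hahn–Banach theorem can be traded for linear algebra and Fejér's theorem. Let $V$ be the space of real trigonometric polynomials of degree at most $N$. Let $V_0\subset V$ consist of the $N$-th Fourier partial sums of the functions $\operatorname{Re}(z^{N+1}Pf)$. If $1\in V_0$, then for some $P$ the Fejér means of $1-\operatorname{Re}(z^{N+1}Pf)$ have the form $\operatorname{Re}(z^{N+1}Q)$. As in [G2, Lemma 4.1], this gives a member of $L$ with positive real part. So $V_0\ne V$, and any nonzero $T\in V$ orthogonal to $V_0$ in $L^2$ gives a measure $T\,d\theta$ satisfying (3.1).

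Duality also shortens the proof in [G3]. Following that paper, choose a zero-free $g=P_0f+Q_0$ of least winding number. No function $z(Pf+Q)/g$ has positive real part, so a real measure $\mu\ne0$ annihilates all these functions. They include $z^n$ for $n\ge1$, so $\mu$ is a multiple of $d\theta$. They also include $z^n/g$ and $z^nf/g$ for $n\ge1$, so $1/g$ and $f/g$ lie in $A$. The function $f$ is the quotient of these two, and $1/g$ has $-\mathcal W(g)\le N$ zeros in $\Delta$ and none on $b\Delta$.

Globevnik asked whether (ii) is needed only for $P\equiv1$ [G2, Question 6.2]. Raghupathi and Yattselev answered this affirmatively for $f$ Hölder continuous with exponent greater than $1/2$. Their proof rests on the following result, in which no boundary regularity is assumed.

**THEOREM 4.1** [RY, Theorem 5] *Let $N\ge1$ and let $G$ be holomorphic on $\Delta$. Suppose that $z^nG+p$ has at most $n+N$ zeros in $\Delta$ for every $n\ge0$ and every polynomial $p$ of degree at most $n$. Then $G$ is a quotient of two polynomials of degree at most $N$.*

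The measures (3.2) allow us to remove the Hölder condition. To our knowledge the resulting statement is new.

**THEOREM 4.2** *Let $f\colon b\Delta\to\mathbb C$ be continuous and let $N\ge1$. Suppose that $\mathcal W(f+Q)\ge-N$ for every polynomial $Q$ such that $f+Q$ has no zero on $b\Delta$. Then $f$ extends meromorphically through $\Delta$ with at most $N$ poles.*

**Proof.** By uniform approximation the hypothesis holds for all $Q\in A$. Write $f=F+\overline G$ almost everywhere on $b\Delta$, with $F,G\in H^2$ and $G(0)=0$. We may assume that $G\not\equiv0$.

It is enough to show that $G$ satisfies the hypothesis of Theorem 4.1. For then $G$ is rational of degree at most $N$, and it has no pole on $b\Delta$ because $G\in H^2$. On $b\Delta$, the function $\overline G$ agrees with the rational function $\overline{G(1/\bar z)}$, which has at most $N$ poles, and $f-\overline G\in A$.

Suppose instead that for some $n\ge0$ and some $p$ of degree at most $n$ we have
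$$z^nG+p=(z-a_1)\cdots(z-a_{n+N+1})\,K,\qquad a_j\in\Delta,\quad K\in H^2 .$$
Here $K\not\equiv0$, since $z^nG$ is nonzero and vanishes to order greater than $n$ at $0$. Put $R=\prod_j(1-\overline{a_j}z)$, which has no zero on $\overline\Delta$. Conjugating on $b\Delta$ gives $\overline G+z^n\overline p=z^{-N-1}R\,\overline K$, and $z^n\overline p$ agrees there with a polynomial. Therefore
$$z^{N+1}f/R=z^{N+1}F_1+\overline K\qquad\text{with }F_1\in H^2.\tag{4.1}$$

Factor $K=IO$ with $I$ inner and $O$ outer, taking $I\equiv1$ if it is constant. Using a classical device (compare [LR]), put $E=(1+I)^2O$. This function lies in $H^2$, has no zero in $\Delta$, and satisfies
$$E\overline K=|1+I|^2|O|^2>0\qquad\text{almost everywhere on }b\Delta.\tag{4.2}$$

For $0<r<1$ let $E_r(z)=E(rz)$. Since $E_r/R$ is invertible in $A$, every zero-free function
$$E_rf/R+Q=(E_r/R)(f+QR/E_r),$$
with $Q$ a polynomial, has winding number at least $-N$. So the convex set of functions $\operatorname{Re}\bigl[z^{N+1}(E_rf/R+Q)\bigr]$ misses the open cone of positive continuous functions. Separating the two, we obtain a probability measure $\mu_r$ such that
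$$\operatorname{Re}\int z^{N+1}(E_rf/R+Q)\,d\mu_r\le0\qquad\text{for all polynomials }Q.$$

This forces $\int z^k\,d\mu_r=0$ for $k>N$. As in (3.2), $d\mu_r=T_r\,d\theta/2\pi$, where $T_r\ge0$ is a trigonometric polynomial of degree at most $N$ with mean $1$. The function $z^{N+1}T_rE_rF_1$ lies in $H^2$ and vanishes at $0$, so it has mean $0$. Taking $Q=0$ and using (4.1), we get
$$\operatorname{Re}\int E_r\overline K\,T_r\,d\theta\le0 .$$

The coefficients of $T_r$ are bounded by $1$. Hence, along some sequence $r\to1$, the $T_r$ converge uniformly to a function $T\ge0$ of mean $1$. Since $E_r\to E$ in $L^2$, it follows that $\int E\overline K\,T\,d\theta\le0$, contrary to (4.2). ∎

## REFERENCES

Numbered statements in [G1], [G2], [G3] and [RY] are cited from the arXiv versions.

[C] P. J. Cohen: A note on constructive methods in Banach algebras. Proc. Amer. Math. Soc. 12 (1961) 159–163

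[G1] J. Globevnik: Holomorphic extendibility and the argument principle. Contemp. Math. 382 (2005) 171–175; arXiv:math/0403446

[G2] J. Globevnik: Meromorphic extendibility and the argument principle. Publ. Mat. 52 (2008) 171–188; arXiv:math/0612031

[G3] J. Globevnik: On meromorphic extendibility. J. Math. Anal. Appl. 351 (2009) 285–290; arXiv:0810.0601

[H] K. Hoffman: *Banach Spaces of Analytic Functions.* Prentice-Hall, Englewood Cliffs, 1962

[K] D. Khavinson: A note on a theorem of J. Globevnik. Contemp. Math. 382 (2005) 227–228

[LR] K. de Leeuw and W. Rudin: Extreme points and extremum problems in $H_1$. Pacific J. Math. 8 (1958) 467–485

[RY] M. Raghupathi and M. L. Yattselev: Meromorphic extendibility and rigidity of interpolation. J. Math. Anal. Appl. 377 (2011) 828–833; arXiv:1011.5003
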